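# Communication Matches Queries for Local Search on Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob hold functions from the vertices of a known $N$-vertex graph to $\{1,\dots,W\}$, and they seek a local maximum of the sum. Babichenko, Dobzinski and Nisan proved a randomized lower bound of $\Omega(\sqrt N)$ bits for three families of graphs, and of $\Omega(N^{1/4})$ bits for odd graphs.

We show that on *every* connected graph, when the values have $N^3$ bits, the communication complexity equals the query complexity of local search up to factors polylogarithmic in $N$.

For hypercubes, odd graphs, grids of any constant dimension $d\ge3$, and a family of degree 3 graphs, we determine the communication complexity up to a constant factor. It is $\Theta(\sqrt{N\Delta}\log\log W)$ for all $W\ge2^{N^3}$, where $\Delta$ is the maximum degree. On these graphs the bound $\Omega(\sqrt{N\Delta})$ holds already for polynomial $W$.

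## 1 Introduction

A local maximum of a function on a graph is a vertex whose value is at least that of each neighbour. The number of queries needed to find one depends on the geometry of the graph. Aldous [Ald83] showed that $O(\sqrt{N\Delta})$ queries always suffice. Building on Aaronson [Aar06], Zhang [Zha09] proved this optimal on hypercubes and on grids of dimension at least four, and obtained $\Omega(\sqrt{N/\log N})$ in dimension three. Brânzei, Choo and Recker [BCR24] proved $\Omega(\sqrt N/\log N)$ on constant-degree expanders.

Babichenko, Dobzinski and Nisan [BDN19] introduced the following two-party version.

**Definition.** In the problem $\mathrm{SumLS}(G)$, both players know the graph $G=(V,E)$. Alice receives $f_A:V\to[W]$ and Bob receives $f_B:V\to[W]$. They must output a local maximum of $f_A+f_B$.

The main theorem of [BDN19] gives $\Omega(\sqrt N)$ bits on the hypercube, on a grid of dimension 119 and on a graph of degree 36, and $\Omega(N^{1/4})$ bits on the odd graph. In dimension three and in degree four, their bounds have an unspecified small exponent.

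Those proofs apply a lifting theorem [GP14, GPW17], replace each vertex by a gadget, and embed the enlarged graph in the target. Such an argument needs spare room in the target graph. We work on the given graph and put the gadget inside the numerical values.

**Main Theorem.**

1. *On every connected graph, for $W=2^{N^3}$, the randomized communication and query complexities of local search agree up to a factor $\mathrm{polylog}(N)$.*
2. *For $W=\mathrm{poly}(N)$, the hypercube and the odd graph require $\Omega(\sqrt{N\log N})$ bits.*
3. *For $W=\mathrm{poly}(N)$, grids of every constant dimension $d\ge3$, and a family of graphs of maximum degree 3, require $\Omega(\sqrt N)$ bits.*
4. *On the graphs of items 2 and 3, the communication complexity is $\Theta(\sqrt{N\Delta}\log\log W)$ for every $W\ge2^{N^3}$.*

By item 1, every query lower bound for local search transfers to communication. For example, every constant-degree expander requires $\sqrt N/\mathrm{polylog}(N)$ bits. Items 2 and 3 improve all four bounds of [BDN19] and match the number of comparisons made by Aldous's algorithm. Degree 3 is best possible, since binary search solves paths and cycles.

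Items 1 and 4 use values with polynomially many bits. We do not know whether item 1 holds for polynomial $W$. In that range, items 2 and 3 also leave a gap of at most the cost of one comparison.

The proof has two parts. The first shows that a random walk whose future is hard to guess yields a hard instance of $\mathrm{SumLS}$. We extract vertex weights from a protocol by information complexity, as Anshu, Ben-David and Kundu [ABK21] do to lift the classical adversary bound. Their gadget is not a sum, and sums can be attacked by linear sketches. We overcome this with one-sided, heavy-tailed noise that creates no new local maxima and can be cancelled exactly.

The second part is a converse. If a graph has no long walk of this kind, then few comparisons suffice to find a local maximum.

## 2 Bounds for Local Search over Graphs

Let $CC_W(G)$ be the public-coin communication complexity of $\mathrm{SumLS}(G)$, where the transcript and public coins determine the output. Let $Q(G)$ be the randomized query complexity of finding a local maximum of a real function on $G$. Both allow error $1/3$. We assume throughout that $G$ is connected and $N$ is sufficiently large.

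**Theorem 2.1.** *Let $G$ be a hypercube, an odd graph, a grid $[n]^d$ with constant $d\ge3$, or one of the degree 3 graphs of Section 3.4.4. There is an absolute constant $c$ such that:*

1. *$CC_W(G)=\Omega(\sqrt{N\Delta})$ for all $W\ge N^c$.*
2. *$CC_W(G)=\Theta(\sqrt{N\Delta}\log\log W)$ for all $W\ge2^{N^3}$.*

**Theorem 2.2.** *For every connected graph $G$ and all $W\ge2^{N^3}$,*
$$\Omega\!\left(\frac{Q(G)}{\log^{25}N}\right)\le CC_W(G)\le O\!\left(Q(G)\log^{25}N\,\log\log W\right).$$

Both upper bounds come from algorithms that only compare values. Comparing $f_A+f_B$ at two vertices is an instance of Greater-Than on $O(\log W)$-bit integers. It costs $O(\log\log W+\log(1/\varepsilon))$ bits with error $\varepsilon$ [Nis93, Vio15]. For $W\ge2^{N^3}$ and $\varepsilon=1/\mathrm{poly}(N)$, this is $O(\log\log W)$. Applied to Aldous's algorithm, it gives the upper bound in Theorem 2.1.

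## 3 Proof of Theorem 2.1

We start from an adversary inequality for random walks and proceed in three steps.

**Step 1.** A protocol defines weights on the vertices, and it barely notices certain changes to the input on a set of small weight.

**Step 2.** We encode walks as inputs so that adding a second walk is such a change.

**Step 3.** We construct a suitable walk in each of the four families.

For a function $q$ on vertices we write $q(B)=\sum_{v\in B}q(v)$. When a walk appears in place of $B$, it stands for its set of vertices.

### 3.1 Starting Point: Walks Revealed in Pieces

**Definition 3.1.** A *process of duration $s\ge1$* consists of a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_s$ on a finite probability space and a random walk $P=P_0P_1\cdots P_s$ divided into pieces. Consecutive vertices are equal or adjacent. The piece $P_t$ is determined by $\mathcal F_t$. The pieces $P_0$ and $P_s$ are nonempty, and the others may be empty. With $P_{>t}=P_{t+1}\cdots P_s$, define the *load*
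$$L(v)=\sum_{t=0}^{s-1}\Pr[v\in P_{>t}\mid\mathcal F_t],\qquad \bar L=\mathbb E\max_vL(v).$$

The next lemma is a form of the adversary argument of [Aar06].

**Lemma 3.2.** *Suppose that each outcome $P$ has weights $q_P\ge0$ with $q_P(V)\le C$. Suppose that*
$$q_P(P'_{>t})+q_{P'}(P_{>t})\ge\beta$$
*whenever $P$ and $P'$ agree in pieces $0,\dots,t$ and end at different vertices. Then $C\ge\frac\beta2(s/\bar L-1)$.*

*Proof.* Let $P^t$ be a conditionally independent copy of $P$ given $\mathcal F_t$. The pair $(P,P^t)$ is exchangeable. The expected number of $t<s$ for which the two walks end at the same vertex is at most $\mathbb E L(\text{end of }P)\le\bar L$. Also
$$\sum_{t<s}\mathbb E\,q_P(P^t_{>t})=\mathbb E\sum_vq_P(v)L(v)\le C\bar L.$$
Hence $\beta(s-\bar L)\le2C\bar L$. ∎

### 3.2 Step 1: From Protocols to Weights

Fix a protocol of cost $C$ with transcript $\Pi$. Let $\xi\in\mathbb Z^V$ be random with independent coordinates. Choose $X$ uniformly in $\mathbb Z_W^V$ and put $Y=X+\xi \bmod W$. Using representatives in $\{0,\dots,W-1\}$, give the players
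$$f_A(v)=1+X_v,\qquad f_B(v)=W-Y_v.$$
Unless a coordinate wraps around, $f_A+f_B=W+1-\xi$, so the players seek a local minimum of $\xi$. If all $|\xi_v|\le W/(200N)$, a wrap has probability at most $1/200$.

Let $\Pi[\xi]$ be the joint law of the transcript and the public coins. Write $\mathrm{TV}$ for total variation distance.

**Lemma 3.3.** *There are weights $q_\xi\ge0$ with $q_\xi(V)\le C$ and the following property. For every $B\subseteq V$ there is a variable $R$, independent of $(X_B,Y_B)$ and containing the public coins, such that fixing $R$ gives a private-coin protocol on $(X_B,Y_B)$, and*
$$I(\Pi;Y_B\mid X_B,R)\le2q_\xi(B),\qquad I(\Pi;X_B\mid Y_B,R)\le2q_\xi(B).$$
*The law of $R$ and these protocols do not depend on the law of $\xi_B$.*

*Proof.* We use the conditioning of [BJKS04]. Let $D_v$ consist of a fair coin together with $X_v$ or $Y_v$, as the coin dictates. Let $D$ consist of all the $D_v$ and the public coins. Order $V$ and set
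$$q_\xi(v)=I(\Pi;X_vY_v\mid D,X_{<v}Y_{<v}).$$
The chain rule gives $q_\xi(V)\le C$. The pairs $(X_v,Y_v)$ are independent given $D$, so $I(\Pi;X_BY_B\mid D)\le q_\xi(B)$.

Let $R$ consist of the public coins and $(D_v)_{v\notin B}$. Given $R$, the players can privately sample the missing inputs outside $B$. For $S\subseteq B$, the chain rule and independence give
$$I(\Pi;Y_B\mid X_B,R)\le I(\Pi;Y_S\mid X_B,Y_{B\setminus S},R)+I(\Pi;Y_{B\setminus S}\mid X_B,Y_S,R).$$
The first term is at most $I(\Pi;X_BY_B\mid X_S,Y_{B\setminus S},R)$. Its average over uniform $S$ is therefore at most $I(\Pi;X_BY_B\mid D)$, and likewise for the second term. The other inequality is symmetric. ∎

Let $\zeta$ take the value $3^k+1$ with probability $2^{-k-1}$, for $k\ge0$. Three copies of $\zeta$ can be coupled so that
$$3\zeta^0-\zeta^1-\zeta^2=0.\tag{1}$$
Indeed, when $\zeta^0=3^k+1$, let $(\zeta^1,\zeta^2)$ be $2$ and $3^{k+1}+1$ in random order. This is possible only because $\zeta$ has infinite mean; see [PRWW19] for related couplings.

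**Lemma 3.4 (Cancellation).** *Suppose each $\xi_v$ is a constant plus a finite sum of integer multiples of independent copies of $\zeta$. Obtain $\xi'$ by deleting some of these multiples at vertices of $B$. Then $\mathrm{TV}(\Pi[\xi],\Pi[\xi'])\le23\sqrt{q_\xi(B)}$.*

*Proof.* Couple three copies $\xi^0,\xi^1,\xi^2$ of $\xi_B$, using (1) for each deleted term and equal values for each retained term. Then $3\xi^0-\xi^1-\xi^2$ has the law of $\xi'_B$. Choose $x_0$ uniformly and set
$$y_0=x_0+\xi^0,\quad x_1=y_0-\xi^1,\quad y_1=x_1+\xi^0,\quad x_2=y_1-\xi^2,\quad y_2=x_2+\xi^0.$$
Each of $(x_0,y_0),(x_1,y_0),(x_1,y_1),(x_2,y_1),(x_2,y_2)$ has the law of $(X_B,Y_B)$. The pair $(x_0,y_2)$ has the corresponding law for $\xi'$.

Given $R$, let $\Pi_{xy}$ be the transcript law on input $(x,y)$. Let $\mathsf h$ be the Hellinger distance, with $\mathsf h^2(p,p')=1-\sum\sqrt{pp'}$. Its square is at most the relative entropy. By Lemma 3.3, the expected distance from $\Pi_{X_BY_B}$ to its conditional average given either input is at most $\sqrt{2q_\xi(B)}$. Consecutive pairs in our list share an input, so
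$$\mathbb E\,\mathsf h(\Pi_{x_0y_0},\Pi_{x_2y_2})\le8\sqrt{2q_\xi(B)}.$$

Transcript probabilities factor as $a_\tau(x)b_\tau(y)$. The AM–GM inequality then gives the Pythagorean inequality of [BJKS04]:
$$\mathsf h^2(\Pi_{x_0y_0},\Pi_{x_0y_2})+\mathsf h^2(\Pi_{x_2y_0},\Pi_{x_2y_2})\le2\mathsf h^2(\Pi_{x_0y_0},\Pi_{x_2y_2}).$$
The lemma follows from $\mathrm{TV}\le\sqrt2\,\mathsf h$. ∎

The factor $\log\log W$ comes from a second kind of change. Define $\eta$ by choosing $i$ uniformly in $[m]$ and then $\eta$ uniformly in $[2^i]$. The next lemma adapts the idea, due to Braverman and Weinstein [BW16], that small discrepancy forces large information.

**Lemma 3.5 (Sign reversal).** *Let $m\ge N^{3/2}$. Suppose $\xi_v$ is an integer multiple of a copy of $\eta$ for each $v\in B$. Obtain $\xi'$ by reversing the signs on $B$. Then*
$$\mathrm{TV}(\Pi[\xi],\Pi[\xi'])=O\big((q_\xi(B)+1)/\log m\big).$$

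*Proof.* Fix $R$, and let $I$ be the sum of the two information terms of Lemma 3.3 for this value of $R$. On functions on $\mathbb Z_W^B$, with the inner product of the uniform measure, define $Tb(x)=\mathbb E\,b(x+\xi_B)$. Define $T'$ likewise from $\xi'$. A transcript $\tau$ has probability $\langle a_\tau,Tb_\tau\rangle$ under $\xi$ and $\langle a_\tau,T'b_\tau\rangle$ under $\xi'$.

For $0<|\theta|\le\pi$,
$$|\mathbb E\sin(\theta\eta)|\le\frac1m\sum_{i=1}^m\min\Big\{2^i|\theta|,\frac{\pi}{2^i|\theta|}\Big\}=O(1/m).$$
The characters diagonalize both operators. Each eigenvalue is a product of at most $N$ factors, and sign reversal conjugates these factors. Thus $\|T-T'\|=O(N/m)=O(m^{-1/3})$.

Put $\bar b_\tau=Tb_\tau$, $\bar a_\tau=T^*a_\tau$ and $\kappa=m^{1/6}$. The two information terms are the expected logarithms of $b_\Pi(Y_B)/\bar b_\Pi(X_B)$ and $a_\Pi(X_B)/\bar a_\Pi(Y_B)$. The negative part of a log-likelihood ratio has expectation at most 1. So both ratios are at most $\kappa$, except with probability at most $(I+2)/\log\kappa$.

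Let $a_{\tau,i}$ be $a_\tau$ restricted to $\{2^i\le a_\tau/\bar b_\tau<2^{i+1}\}$. Let $b_{\tau,j}$ be $b_\tau$ restricted to $\{2^j\le b_\tau/\bar a_\tau<2^{j+1}\}$. Outside the exceptional event, the indices satisfy $i+j\le2\log\kappa$. We have $\|a_{\tau,i}\|^2\le2^{i+1}\langle a_{\tau,i},\bar b_\tau\rangle$, and these inner products sum to at most 1. The same holds for $b$. By Cauchy–Schwarz,
$$\sum_\tau\sum_{i+j\le2\log\kappa}\|a_{\tau,i}\|\|b_{\tau,j}\|\le\sum_{t\le2\log\kappa}2^{t/2+1}\le7\kappa.$$
Replacing $T$ by $T'$ therefore lowers the probability of any set of transcripts by at most $(I+2)/\log\kappa+7\kappa\|T-T'\|$. Average over $R$. ∎

### 3.3 Step 2: From Walks to SumLS

Consider a process with a fixed first vertex $r$. It is *acyclic* if the directed edges used by all its outcomes together contain no directed cycle. A *backbone of depth $H$* is a connected set $D\ni r$ such that no outcome visits $D\setminus\{r\}$ and every vertex is within distance $H$ of $D$.

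**Proposition 3.6.** *For such a process, put $\Lambda=s/\bar L-1$.*

1. *If $s\le N^{3/2}$ and $W\ge2^{N^3}$, then $CC_W(G)$ and $Q(G)$ are both $\Omega(\Lambda)$.*
2. *If the process is acyclic and has a backbone of depth 12, then $CC_W(G)=\Omega(\Lambda)$ for $W\ge N^c$.*
3. *If the process is acyclic and $W\ge2^{N^3}$, then $CC_W(G)=\Omega(\Lambda\log\log W)$.*

*Proof.* In each case we associate a random $\xi^P$ with each outcome $P$. With probability at least $0.99$, there will be no wrap and the end of $P$ will be the only local minimum. If $P$ and $P'$ have different ends, it follows that
$$\mathrm{TV}(\Pi[\xi^P],\Pi[\xi^{P'}])\ge0.3.\tag{2}$$
As in [GP14], we compare both inputs with an input that contains both walks. We then apply Lemma 3.2 with $q_P=q_{\xi^P}$.

For items 1 and 2 we use a depth function $k:V\to\{0,\dots,H\}$ and a fixed integer offset $g$ with $|g|\le N$. Set
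$$\xi_v=\sum_{i=1}^{k(v)}\kappa^i\zeta_{v,i}-g(v),\qquad\kappa=4^{\lceil\log(200NH)\rceil+1}.$$
With probability at least $199/200$, all $\zeta_{v,i}\le\kappa/4$. In that event, greater depth implies greater $\xi$, and $|\xi_v|\le\kappa^{H+1}$. So $W\ge200N\kappa^{H+1}$ suffices.

Suppose that $P$ and $P'$ agree up to piece $t$. Our depth functions will have the property that $\min(k_P,k_{P'})$ differs from $k_P$ only on $P'_{>t}$, and symmetrically. Lemma 3.4 and (2) then give $\beta=\Omega(1)$.

*Item 1.* Shorten each piece to a simple path, which does not increase any load. Every outcome now has at most $\ell=(s+1)N$ positions. Take $g=0$. For $v\in P$, let $k_P(v)$ be $\ell$ minus the last position of $v$. For $v\notin P$, let $k_P(v)=\ell+\mathrm{dist}(r,v)$.

Every vertex except the end of $P$ has a neighbour of smaller depth. If $v\notin P'_{>t}$, then $k_{P'}(v)\ge k_P(v)$, as required. Since $H=O(N^{5/2})$, the range $W$ is large enough.

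For a query algorithm, use the input $-k_P$ and let $q_P(v)$ be the probability of querying $v$. A change on $B$ moves the output law by at most $q_P(B)$, so the same argument applies.

*Item 2.* Let $k_P$ be zero on $P$ and $\mathrm{dist}(v,D)$ elsewhere. On $D$, let $-g$ be the distance to $r$ within $D$. Outside $D$, let $g$ be a positive numbering that increases along all outcomes. A vertex of positive depth has a shallower neighbour. A vertex of $D\setminus\{r\}$ improves toward $r$, and a vertex of $P$ improves along $P$. Here $H=12$, so polynomial $W$ suffices.

*Item 3.* Number the vertices by $g:V\to[N]$ so that $g$ increases along all outcomes and every $v\ne r$ has an earlier neighbour. To do so, first list the vertices used by the process in topological order, and then extend the list by connectivity. Take $m=\lfloor\log W/(3N)\rfloor$ and
$$\xi^P_v=\pm2^{(m+1)g(v)}\eta_v,$$
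with the minus sign exactly on $P$.

Then $|\xi^P_v|$ increases strictly with $g(v)$ and is at most $W/(200N)$. A vertex outside $P$ improves at an earlier neighbour, and a vertex of $P$ improves along $P$. Compare with the input that has minus signs on $P\cup P'$. Lemma 3.5 and (2) give $\beta=\Omega(\log m)=\Omega(\log\log W)$. ∎

### 3.4 Step 3: Walks in the Four Families

It remains to find, in each family, an acyclic process with a backbone of depth 12 and $s/\bar L=\Omega(\sqrt{N\Delta})$. We may work in a spanning subgraph. We use Zhang's idea of reserving some coordinates for a clock [Zha09], and the hypercube walk below is his.

The first two constructions use a Markov chain $x_0,x_1,\ldots\subseteq[m]$ of one of two types.

- Each move flips a uniformly random coordinate. Put $\omega=2^m$.
- Each move adds a random missing element or removes a random present element, according to a fixed schedule that keeps $|x_t|=m/2\pm O(\sqrt m)$. Put $\omega=2^m/\sqrt m$.

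**Lemma 3.7.** *Let $p_u$ be the largest $u$-step transition probability of such a chain. Then $\sum_{u=1}^sp_u=O(1/m+s/\omega)$.*

*Proof.* At each time the state lies in a fixed parity class or slice, of size $\Theta(\omega)$. Each move carries the uniform law on one such set to the uniform law on the next. Hence $p_{u'}=O(p_u)$ for $u'\ge u$.

Any given coordinate is flipped with conditional probability $O(1/m)$, so $p_1=O(1/m)$. Only $O(m^3)$ sequences of six flips have a prescribed net effect, so $p_6=O(m^{-3})$.

Two states that differ in exactly two coordinates can be coupled by exchanging those coordinates in their moves. They then merge with probability at least $1/m$ per step. Any two states are joined by at most $m$ such pairs. After $u\ge2m^2$ steps, the distance from uniform is thus at most $m(1-1/m)^u\le2^{-m}$, and $p_u=O(1/\omega)$. Sum over the three ranges of $u$. ∎

#### 3.4.1 The Hypercube

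The backbone is the half-cube with first coordinate 0. Write the other half as $\{0,1\}^a\times\{0,1\}^m$, with $2^a=\Theta(\omega/m)$. Let $c_0,\dots,c_s$ be a Hamiltonian path of $\{0,1\}^a$, and use the first type of chain.

The piece $P_0$ steps from the backbone to $(c_0,x_0)$. The piece $P_t$ is $(c_{t-1},x_t),(c_t,x_t)$. The clock and the parity of $x$ determine the only position at which a vertex can occur. So the process is acyclic, and $L(v)\le\sum_up_u=O(1/m)$. Since $N=\Theta(s\omega)=\Theta(s^2m)$, we get $s/\bar L=\Omega(\sqrt{N\log N})$.

#### 3.4.2 The Odd Graph

The vertices are the $k$-subsets of $[2k+1]$, and disjoint sets are adjacent. Complement every set that contains $2k+1$. This exhibits, as a spanning subgraph, the inclusion graph on the subsets of $[2k]$ of sizes $k$ and $k+1$. The sets containing $2k$ induce a connected graph and form a backbone of depth 2.

Split $[2k-1]$ into blocks of sizes $a$, $2$ and $m$, with $2^a=\Theta(\omega/m)$ for the second type of chain. Write a vertex as $(c,b,x)$, and let $k+e$ be its size. The triple $(c,b,e)$ will follow a fixed schedule. A change of $e$ alone is carried out by a random move of $x$.

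Savage and Winkler [SW95] proved that $\{0,1\}^a$ has a Hamiltonian path in which, for each $i$, all edges between levels $i-1$ and $i$ precede all edges between levels $i$ and $i+1$. A segment of it has $\Theta(2^a)$ vertices, all of size $a/2\pm O(\sqrt a)$. This segment is our clock.

With $c$ fixed, the pair $(b,e)$ can move around the cycle
$$(\{1\},1),\ (\{1\},0),\ (\{1,2\},1),\ (\{2\},0),\ (\{2\},1),\ (\emptyset,0).$$
Two opposite edges of this cycle are random moves. At each clock value, move $b$ from one singleton to the other along a simple arc of at least three edges. Choose the arc to end with $e=0$ if the clock next gains an element, and with $e=1$ otherwise. Then advance the clock. Each arc contains one or two random moves.

Enter from the backbone at a state with $e=0$, and start a new piece with each random move. No triple $(c,b,e)$ repeats, so the process is acyclic. Also $s=\Theta(2^a)$ and $|x|=m/2\pm O(\sqrt m)$. As before, $L(v)=O(1/m)$ and $N=\Theta(s\omega)$, so $s/\bar L=\Omega(\sqrt{N\log N})$.

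#### 3.4.3 The Grid

Divide the $d$ coordinates into three groups whose sizes differ by at most one, and take a Hamiltonian path in each factor. This gives a spanning box with sides $n_1\ge n_2\ge n_3$, where $n_2n_3\ge\sqrt N$ and $N^{1/6}\le n_3\le N^{1/3}$.

The points with at least two odd coordinates form a backbone of depth 2. The other points contain a subdivision of the box with sides $m_i=\lfloor n_i/2\rfloor$.

Put $w_1=\lfloor\sqrt N/(8n_3)\rfloor$ and $w_2=m_3$. Cut $[m_1]\times[m_2]$ into strips of $w_1$ rows. As in [Zha09], join consecutive strips by nested U-turns in the outer $w_1$ columns. We obtain a subdivision of a tube $[\ell]\times[w_1]\times[w_2]$ with
$$\ell=\Theta(\sqrt N),\qquad w_1w_2=\Theta(\sqrt N),\qquad w_1,w_2=\Omega(N^{1/6}).$$
It suffices to build the process in the tube. We enter its first layer from the backbone in two steps. Each subdividing vertex is placed in the piece of the next tube vertex, so its load is at most the load of that vertex.

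In each layer of the tube allow movement in only one of the four transverse directions, taken in rotation. This makes the process acyclic. Four layers, which we call a *round*, can realize any displacement in $\{-1,0,1\}^2$.

The piece $P_i$ lasts $4^\nu$ rounds, where $8^\nu$ is the largest power of 8 dividing $i$. During it, two counters advance in unit steps by independent uniform amounts in $\{0,\dots,4^\nu-1\}$. The transverse position is obtained by folding the counters into $[w_1]$ and $[w_2]$ by reflection. The first $s$ pieces take at most $\sum_\nu(s/8^\nu)4^\nu\le2s$ rounds, so we can take $s=\Theta(\sqrt N)$.

Let $v$ lie in a layer of piece $t+u$, with $u\ge2$. Some piece strictly between $t$ and $t+u$ advances each counter by an amount uniform on $\Omega(u^{2/3})$ consecutive integers. These amounts are independent of everything else. Hence
$$L(v)=O\Big(\sum_{u=1}^s\big(u^{-2/3}+w_1^{-1}\big)\big(u^{-2/3}+w_2^{-1}\big)\Big)=O\Big(1+\frac{s^{1/3}}{\min(w_1,w_2)}+\frac{s}{w_1w_2}\Big)=O(1).$$

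#### 3.4.4 Degree 3 Graphs

Replace each vertex of $[n]^3$ by a path of six vertices, and attach its edges to distinct vertices of that path. Attach the edges by which the process can enter before those by which it can leave. The resulting graph has maximum degree 3.

The process lifts to an acyclic process with a backbone of depth 12. Assign the traversal of each path, after its entry vertex, to the piece of the next grid vertex. The maximum load grows by a factor of at most 7.

Together with Proposition 3.6, these constructions prove Theorem 2.1. ∎

## 4 Proof of Theorem 2.2

For a process, let $\mathrm{last}(v)$ be the largest $t$ with $v\in P_t$, or 0 if there is none. Call the process *$\Gamma$-unpredictable* if, for all $v$ and $t$,
$$\mathbb E[(\mathrm{last}(v)-t)^+\mid\mathcal F_t]\le\Gamma.$$
The name follows the unpredictable paths of Benjamini, Pemantle and Peres [BPP98].

Put $\lambda=\lceil100\ln N\rceil$, and let $U$ be the largest duration of a $\lambda^6$-unpredictable process in $G$. Some vertex lies in the final piece with probability at least $1/N$, so $1\le U\le\lambda^6N$.

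**Step 1.** Both $CC_W(G)$ and $Q(G)$ are $\Omega(U/\lambda^7)$.

**Step 2.** We prove flow lemmas that let us join processes.

**Step 3.** If short processes cannot be joined into a longer one, the graph decomposes.

**Step 4.** The decompositions yield an algorithm with $O(\lambda^{18}U)$ comparisons in expectation.

Steps 1 and 4 imply the theorem. For this, truncate the algorithm by Markov's inequality and simulate its comparisons as in Section 2.

### 4.1 Step 1: From Unpredictability to Small Load

**Lemma 4.1.** *A $\Gamma$-unpredictable process has $\bar L\le2\Gamma\ln(2N)$.*

*Proof.* We use Khasminskii's moment argument. Let $Y_t=\Pr[v\in P_{>t}\mid\mathcal F_t]$. Unpredictability says that $\mathbb E[\sum_{t'\ge t}Y_{t'}\mid\mathcal F_t]\le\Gamma$. Summing out the last index repeatedly,
$$\mathbb E L(v)^k\le k!\,\mathbb E\sum_{t_1\le\dots\le t_k}Y_{t_1}\cdots Y_{t_k}\le k!\,\Gamma^k.$$
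Thus $\mathbb E e^{L(v)/(2\Gamma)}\le2$. Sum over $v$ and apply Jensen's inequality. ∎

Conditioning on an atom of $\mathcal F_0$ fixes the first vertex and preserves unpredictability. Both complexities are at least 1, so Proposition 3.6(1) gives the lower bound $\Omega(U/\lambda^7)$.

### 4.2 Step 2: Links and Separations

We identify a vertex set $K$ with the subgraph it induces, and use the following terms.

- A *separation* $(S,Z,T)$ of $K$ is a partition into possibly empty sets, with no edge between $S$ and $T$.
- A *mass* is a nonnegative function on $K$. Inequalities between masses and distributions are pointwise.
- A *link* from $\pi$ to $\pi'$ is a random walk whose first and last vertices have these laws. Its *congestion* is $\max_v\Pr[v\text{ is visited}]$.
- The *$\mu$-cost* of a link or process is the expected $\mu$-mass of the set it visits.
- The *end laws* of a process of duration $s$ are the law of its first vertex and the laws of its last vertex given each atom of $\mathcal F_{s-1}$.
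- An *$(s,\Gamma)$-excursion* for $(K,\mu)$ is a $\Gamma$-unpredictable process in $K$ with duration $s$ and $\mu$-cost at most $\Gamma s$.

Set
$$s_j=\lambda^{2j},\qquad\Gamma_j=4(j+1)\lambda^5,\qquad M_j=\lambda^8s_j^2\qquad(0\le j\le J),$$
where $J$ is least with $s_J>U$. Then $J+1\le\lambda/4$, so $\Gamma_j\le\lambda^6$.

A set is *$j$-light* if its mass is at most $M_j$. The pair $(K,\mu)$ is *$j$-safe* if $\mu\le s_j$ and no $(s_j,\Gamma_j)$-excursion has all its end laws at most $\mu/s_j^2$.

All masses in the following lemmas are assumed to have total at most $N^3$. This holds in our applications, where a mass starts with total at most $3M_J$ and grows by a factor of at most $(1+2/\lambda)^J\le2$.

**Lemma 4.2.** *Let $b,c:K\to[0,\infty]$ and $\sigma>0$. Either there is a link of congestion at most $1/\sigma$ from a distribution $\pi\le b$ to a distribution $\pi'\le c$, or some separation satisfies*
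$$b(T)+|Z|/\sigma+c(S)<1.$$
*If $c=\mu/\sigma^2$ and $\mu\le\sigma$, the link can be chosen with $\mu$-cost at most $2\sigma$.*

*Proof.* The first assertion is the max-flow min-cut theorem with supplies $b$, vertex capacities $1/\sigma$ and sink capacities $c$.

For the second, take a unit flow of least expected length. Every vertex that forwards flow has a saturated sink, since otherwise some flow could stop there. Such vertices have total mass at most $\sigma^2$, so they contribute at most $\sigma$ to the cost. The final vertex contributes at most $\sigma$. ∎

The next lemma is a vertex-weighted version of the short flows in expanders of Leighton and Rao [LR99].

**Lemma 4.3.** *Let $s\ge1$ and let $a$ be a mass. Suppose every separation of $K$ satisfies*
$$\min\{a(S\cup Z),\,a(T\cup Z)\}\le s|Z|.\tag{3}$$
*Then $a\le s$, and any two distributions $\pi,\pi'\le a/s^2$ are joined by a link of congestion at most $\lambda/s$ and $a$-cost at most $\lambda s$.*

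*Proof.* Taking $S=\emptyset$ and $Z=\{v\}$ gives $a\le s$. Taking $Z=\emptyset$ shows that one component carries all the mass, so assume that $K$ is connected. By the minimax theorem, it suffices to find a link of $(a+\ell)$-cost at most $\lambda s$ for each mass $\ell$ of total $s^2$.

Put $w=a+\ell$ and give the edge $uv$ length $w(u)+w(v)$. By Kantorovich duality, the least expected length of a link is the maximum of $\mathbb E_\pi\varphi-\mathbb E_{\pi'}\varphi$ over 1-Lipschitz functions $\varphi$. Shift $\varphi$ so that 0 is a median with respect to $a$.

The intervals $[\varphi(v)-w(v),\varphi(v)+w(v)]$ of adjacent vertices intersect. So the set $Z_\theta$ of vertices whose interval contains $\theta$ separates those on its left from those on its right. For $\theta\ge0$ put
$$r(\theta)=a(\{\varphi+w\ge\theta\}),\qquad R(\theta)=\int_\theta^\infty r.$$
By (3) and the choice of median, $r(\theta)\le2s|Z_\theta|$. Integration gives $R(\theta)\le4s(r(\theta)+s^2)$. Since $R'=-r$ almost everywhere,
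$$R(\theta)-4s^3\le4s\,a(K)e^{-\theta/(4s)}.$$
At $\theta_0=4s\ln a(K)$ we get $R(\theta_0)\le8s^3$. Hence
$$\mathbb E_\pi\varphi\le\theta_0+R(\theta_0)/s^2\le\theta_0+8s.$$
The same bound holds for $-\mathbb E_{\pi'}\varphi$.

A path with at least one edge has $w$-mass at most its length. Single-vertex paths contribute at most $\mathbb E_\pi w\le2s$, because $\pi\le1/s$. The total is at most $(24\ln N+18)s\le\lambda s$. ∎

The following lemma removes all dependence on the degree.

**Lemma 4.4.** *Let $(K,\mu)$ be $j$-safe and $u\in K$. There is a separation $(S_u,Z_u,T_u)$ such that $u$ has no neighbour in $T_u$, $|Z_u|<s_j$ and $\mu(S_u)<s_j^2$.*

*Proof.* Write $s=s_j$. Apply Lemma 4.2 with $\sigma=s$ and $c=\mu/s^2$, taking $b$ infinite on the neighbours of $u$ and zero elsewhere. A separation gives the claim.

Suppose instead that there is a link. Let $P_0$ be a reversed sample of it, followed by $u$. Leave the intermediate pieces empty, and let $P_s$ be an independent sample revealed at time $s$. This is an $(s,5)$-excursion with end laws at most $\mu/s^2$, contrary to safety. ∎

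### 4.3 Step 3: Decomposing the Graph

**Lemma 4.5.** *Let $1\le j\le J$, $s=s_j$ and $s'=s_{j-1}$. For every $(K,\mu)$, at least one of the following holds.*

*(A) There is an $(s,\Gamma_j-\lambda^5)$-excursion whose end laws are all at most $2\mu/M_j$.*

*(B) There are a set $X\subseteq K$, a mass $\mu'\ge\mu$ with $\mu'(K)\le(1+2/\lambda)\mu(K)$, and a partition of $K\setminus X$ into mutually nonadjacent cells. Each cell is $j$-light for $\mu$ or $(j-1)$-safe for $\mu'$. Moreover, every separation of $K$ satisfies*
$$|X\cap(S\cup Z)|\le\lambda\big(|Z|+32\mu(S)/s'\big).\tag{4}$$
*In particular, $|X|\le32\lambda^3\mu(K)/s$.*

*Proof.* We split $K$ recursively, and declare every $j$-light set that arises to be a cell. Let $K'$ be a set to be split, with $D=\mu(K')>M_j$.

**Choosing a cut.** We use an extremal sparse cut, as in expander decompositions [ST11]. For each mass $\delta$ on $K'$ of total $D/\lambda$, put $a=\mu+\delta$. Let $(S_\delta,X_\delta,T_\delta)$ maximize
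$$F(S,Z,T)=\min\{a(S\cup Z),\ \tfrac34D-\mu(S)\}-s'|Z|/32$$
over the separations of $K'$. It has three properties.

(i) $\mu(S_\delta)\le\frac34D$. This holds because $F(\emptyset,\emptyset,K')=0$.

(ii) Every separation $(S,Z,T)$ of $K'$ satisfies $|X_\delta\cap(S\cup Z)|\le|Z|+32\mu(S)/s'$.

To see this, pass to the separation with sides $S_\delta\cup S$ and $T_\delta\cap T$. The minimum in $F$ falls by at most $\mu(S)$. The size of the middle set falls by at least $|X_\delta\cap(S\cup Z)|-|Z|$. Maximality gives (ii).

(iii) Either $\mu(T_\delta)\le\frac{15}{16}D$, or else $\mu(T_\delta)\ge\frac78D$ and $(T_\delta,a)$ satisfies (3) with parameter $s'$.

The first alternative holds if $a(S_\delta\cup X_\delta)>D/8$. Otherwise, let $(S,Z,T)$ separate $T_\delta$, with $\mu(S)\le\mu(T)$, and pass to $(S_\delta\cup S,X_\delta\cup Z,T)$. The old minimum is at most $D/8$. The second term of the new minimum is at least $D/4-\mu(S_\delta)/2\ge3D/16$. So the minimum grows by at least
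$$\min\{a(S\cup Z),D/16\}\ge a(S\cup Z)/32.$$
Maximality gives $a(S\cup Z)\le s'|Z|$, which proves (iii).

**Splitting.** Suppose that for some $\delta$, either $\mu(T_\delta)\le\frac{15}{16}D$ or $(T_\delta,a)$ is $(j-1)$-safe. Add $X_\delta$ to $X$ and recurse on $S_\delta$. If $\mu(T_\delta)\le\frac{15}{16}D$, recurse on $T_\delta$ as well. Otherwise make $T_\delta$ a cell and set $\mu'=a$ on it. This raises its mass by a factor of at most $1+2/\lambda$. Outside such cells, set $\mu'=\mu$.

If this step is always possible, the recursion has depth at most $\lambda$. The sets split at any one depth are disjoint. Summing (ii) over all of them gives (4), so (B) holds.

**Concatenating.** Otherwise there is a set $K'$ for which every $\delta$ fails. For each $\delta$, Lemma 4.3 then applies to $(T_\delta,a)$, and in particular $a\le s'$ there. Since the pair is not safe, it has an $(s',\Gamma_{j-1})$-excursion $E_\delta$ with end laws at most $a/s'^2$.

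The $\delta$-cost of $E_\delta$ is at most $\lambda^6s'$. By the minimax theorem, some finite mixture of the $E_\delta$ visits each vertex with probability at most
$$2\lambda^7s'/D\le s'/s^2.$$

We concatenate $\lambda^2$ blocks from this mixture, with independent indices $\delta_1,\dots,\delta_{\lambda^2}$. Block $i$ runs from time $(i-1)s'$ to time $is'$. The index $\delta_{i+1}$ is revealed only at time $is'$.

Condition on the history at time $is'-1$ and on $\delta_{i+1}$. The last vertex of block $i$ then has one of that block's end laws. By Lemma 4.3, link this law inside $T_{\delta_i}$ to the normalized restriction of $\mu$ to $T_{\delta_i}\cap T_{\delta_{i+1}}$. The lemma applies because this intersection has mass at least $3D/4$. A second link, inside $T_{\delta_{i+1}}$, leads to the initial law of $E_{\delta_{i+1}}$.

Sample each link, and then the next block, conditionally on its first vertex. Both links belong to the piece at time $is'$. Given the history at time $is'-1$, the next block has exactly the mixture law.

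Finally, attach one link at each outer end, from or to the normalized restriction of $\mu$ to the relevant $T_\delta$. The resulting process has duration $s$, and its end laws are at most $2\mu/M_j$.

There are $2\lambda^2$ links, so the $\mu$-cost is at most $(\Gamma_{j-1}+2\lambda)s$. At any time, the current block contributes at most $\Gamma_{j-1}$ to $\mathbb E[(\mathrm{last}(v)-t)^+\mid\mathcal F_t]$. The later blocks and links contribute at most
$$s\Big(\lambda^2\cdot\frac{s'}{s^2}+2\lambda^2\cdot\frac\lambda{s'}\Big)=1+2\lambda^5.$$
Since $\Gamma_j-\lambda^5=\Gamma_{j-1}+3\lambda^5$, (A) holds. ∎

### 4.4 Step 4: From Decompositions to an Algorithm

Let $f$ be the objective, with ties broken by a fixed order. The *current vertex* is the highest vertex queried so far, so each query costs one comparison. A *trap in $K$* is a set $A\subseteq K$ that contains the current vertex, and whose neighbours in $K\setminus A$ are all lower than the current vertex.

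A trap inside a trap is again a trap. As in the divide-and-conquer method of [LTT89], we look for smaller and smaller traps.

**Proposition 4.6.** *Let $C_0=0$ and $C_j=(1+2/\lambda)C_{j-1}+32\lambda^{18}$. For every $j$-safe pair $(K,\mu)$ there are prices $\psi\ge0$, independent of $f$, with $\psi(K)\le C_j\mu(K)$, and a procedure with the following guarantee. From any current vertex $u\in K$, it queries only in $K$ and returns a $j$-light trap in $K$. If $u'$ is its final current vertex, its expected number of queries is at most*
$$\lambda^{15}s_j+\mathbb E\,\psi(\{v:f(u)<f(v)\le f(u')\}).$$

Note that $C_j\le16\lambda^{19}$ for $j\le J$. We will combine the proposition with Aldous's warm start. After $k$ independent queries drawn in proportion to $\psi$, the vertices above the current one have expected total price at most $\psi(K)/(k+1)$. With $k=\lceil\sqrt{\psi(K)}\rceil$, we find a $j$-light trap at expected cost at most
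$$\lambda^{15}s_j+8\lambda^{9.5}\sqrt{\mu(K)}+1.\tag{5}$$

*Proof.* We use induction on $j$. For $j=0$, Lemma 4.4 gives $Z_u=\emptyset$, and we return $S_u\cup\{u\}$.

Let $j\ge1$, and write $s=s_j$ and $M=M_j$. Safety rules out alternative (A) of Lemma 4.5. Fix $X$, $\mu'$ and the cells given by (B).

**Claim.** *Given a $j$-light trap $A$ in $K\setminus X$, we can either move the current vertex into $X$ or find a $j$-light trap in $K$, with $O(\lambda^{14.5}s)$ queries in expectation.*

Assume the claim for now. The procedure repeats the following phase.

1. If the current vertex $u$ is in $X$, query $Z_u$. If nothing is higher, return the $j$-light trap $S_u\cup\{u\}$. If the new current vertex is in $X$, end the phase.
2. The current vertex now lies in a cell $T$. If $T$ is $j$-light, put $A=T$. Otherwise run the level $j-1$ procedure for $(T,\mu')$ to obtain $A$.
3. Apply the claim to $A$.

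Apart from the prices $\psi_T$ charged by the recursive call, a phase has expected cost at most
$$s+\lambda^{13}s+O(\lambda^{14.5}s)\le\lambda^{15}s.$$
Every phase except the last ends at a new vertex of $X$. The recursive calls pass through disjoint intervals of values. We may therefore take $\psi=\lambda^{15}s\,\mathbf 1_X+\sum_T\psi_T$. The bounds in (B) give $\psi(K)\le C_j\mu(K)$.

**Proof of the claim.** We work in rounds. Each round either finishes or replaces $A$ by a trap in $A$ of size at most $\frac34|A|$. So there are at most $\lambda$ rounds.

Apply Lemma 4.2 in $A\cup X$ with $\sigma=\lambda^8s$. Take $b=2/|A|$ on $A$ and $c=\infty$ on $X$, with both zero elsewhere. In each of the two resulting cases we define a set $Z$ to query.

*Case 1: there is a separation $(S,Z,T)$.* Then $|Z|<\sigma$, $S\subseteq A$ and $|T\cap A|<|A|/2$.

*Case 2: there is a link from some $\pi\le b$ to $X$, of congestion at most $1/\sigma$.* Stop the link at its first visit to $X$. Define $\tilde\mu=\mu+2M\pi$ on $A$, so that $\tilde\mu(A)\le3M$. We show that alternative (A) cannot hold for $(A,\tilde\mu)$.

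Suppose it does, and let $\rho\le2\mu/M+4\pi$ be an end law of the excursion. Split $\rho$ into two parts bounded by the two summands. Leave the first part in place and move the second along the link. This gives a link of congestion at most $6/\sigma$ and $\mu$-cost at most $6M/\sigma+s=7s$. It leads to a law
$$\rho'\le2\mu/M+(4/\sigma)\mathbf 1_X.$$
By (4) and $\mu\le s$, every separation $(S',Z',T')$ of $K$ satisfies
$$\rho'(S'\cup Z')\le(2\lambda^{-8}+128\lambda^{-5})\Big(\frac{|Z'|}s+\frac{\mu(S')}{s^2}\Big)\le\frac{|Z'|}s+\frac{\mu(S')}{s^2}.$$
Lemma 4.2 thus links $\rho'$ to a law at most $\mu/s^2$, with congestion at most $1/s$ and $\mu$-cost at most $2s$.

Attach these links to the excursion: reversed in its first piece, and separately for each atom of $\mathcal F_{s-1}$ in its last piece. The unpredictability parameter grows by at most 2, and the $\mu$-cost by at most $18s$. We obtain an $(s,\Gamma_j)$-excursion that contradicts the safety of $(K,\mu)$.

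Hence (B) holds for $(A,\tilde\mu)$. Let $Z$ be the set that it removes. Then $|Z|\le96\lambda^{11}s$.

*The queries.* In either case, query $Z$, and stop if the current vertex enters $X$. Otherwise let $u\in A$ be the current vertex. Take its separation from Lemma 4.4 for $(K,\mu)$, and query
$$(Z_u\cap A)\cup\big(X\cap(S_u\cup Z_u)\big).$$
By (4), this takes $O(\lambda^3s)$ queries. If nothing is higher, then $(S_u\cap A)\cup\{u\}$ is a $j$-light trap in $K$, and we stop. We also stop if the current vertex enters $X$. Otherwise it now lies in $A\setminus Z$.

In Case 1, if the current vertex lies in $S$, then $S$ is a $j$-light trap in $K$, and we stop. If it lies in $T$, replace $A$ by $T\cap A$.

In Case 2, the current vertex lies in a cell of $A\setminus Z$, and this cell is a trap in $A$. If the cell is $j$-light for $\tilde\mu$, call it $A'$. Otherwise it is $(j-1)$-safe for a mass that dominates $\tilde\mu$ and has total at most $4M$. Then (5) at level $j-1$ gives a trap $A'$ at expected cost $O(\lambda^{13.5}s)$.

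Either way $\tilde\mu(A')\le M$, so $\pi(A')\le1/2$. Since $\pi\le2/|A|$, we get $|A'|\le\frac34|A|$. Replace $A$ by $A'$.

Each round costs $O(\lambda^{13.5}s)$ in expectation. This proves the claim and the proposition. ∎

To find a local maximum, query any vertex and start with the trap $A=V$. While $|A|\ge2\lambda^8s_J$, give $A$ the uniform mass of total $2M_J$. This pair is $J$-safe, because each vertex has mass at most $s_J$ and no $\lambda^6$-unpredictable process has duration $s_J$. By (5), we find a trap of size at most $|A|/2$ at expected cost $O(\lambda^{15}s_J)$.

Once $A$ is smaller, query all of it. The current vertex is then a local maximum of $G$. The expected total cost is $O(\lambda^{16}s_J)=O(\lambda^{18}U)$, which completes the proof of Theorem 2.2. ∎
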